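\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\begin{document}
\title{{\bf Stable macroscopic dark energy spheres from the exact spectrum of massless fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viaggiu \cite{V} obtained macroscopic spheres of massless excitations with $PV=-U$ by postulating a correction $K_1/R$ to the energy, choosing its sign, and shifting the frequencies to fit. In this paper we remove these assumptions and include the gravitational field of the sphere. We quantize Goldstone bosons, photons and gravitons inside a de Sitter ball of compactness $y=2GM/Rc^2<1$ and work at one loop. For any mixture of these fields, the existence of arbitrarily large dark energy spheres is decided by the sign of an explicit quadratic polynomial in $y$. Goldstone bosons give such spheres at every compactness. Photons give them for $y>2/3$ and not for $y<2/3$, while for gravitons with Dirichlet master functions the threshold is $y\simeq0.969$. The temperature is unique, and for each species the large spheres are stable under adiabatic changes of radius. For weak gravity the postulated spectrum shift is recovered and $K_1$ is computed: for one Goldstone boson, $K_1=-L_P^2/18\pi$.
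\end{abstract}
PACS Number(s): 05.30.-d, 04.62.+v, 95.36.+x, 04.70.-s

\section{Introduction}

The microscopic nature of dark energy is unknown. Black body radiation showed how much can be learned from a field enclosed in a cavity, so it is natural to ask whether confined massless quanta, together with a vacuum energy, can reproduce the equation of state of a cosmological constant.

This question was raised in \cite{V}, following earlier work on trapped gravitons \cite{V1,V3}. There, $N$ oscillators in a sphere of radius $R$ receive a common frequency shift $\Phi(R)/N$, and $\Phi$ is chosen so that $PV=\gamma U$ for a prescribed energy $U(R)$. The value $\gamma=-1$ is reached with
\begin{equation}
U=\frac{c^4}{2G}\left(K_0R^3+\frac{K_1}{R}\right),
\label{ansatz}
\end{equation}
where the second term is motivated by uncertainty relations. Arbitrarily large radii are then allowed if $K_1<0$, whereas in the black hole case only Planckian radii are found. The model was carried over to cosmology, with $K_1>0$, in \cite{V4,V5,V6,V7}. In \cite{V5} the value of $K_1$ was estimated by analogy with the Casimir energy of a conducting shell. In these constructions $\Phi$ is solved for from the desired equation of state, and the spectrum ignores the gravitational field. It therefore remains open whether any actual field behaves in this way.

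Here we answer this question without modifying any frequency. The starting point is the known fact that the zero-point energy of a cavity contains a term $R^{-1}\ln(\mu R)$, whose coefficient is a heat kernel coefficient \cite{BVW,BEKL}. We compute that coefficient for a self-gravitating sphere and show that it controls both existence and stability. For a single species the outcome is as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
Field & Large stable spheres with $PV=-U$ & $K_1/L_P^2$ (weak gravity)\\
\hline
Goldstone boson & $0\le y<1$ & $-1/(18\pi)$\\
Photon & $2/3<y<1$ & $4/(315\pi)$\\
Graviton (model of \cite{V1}) & $0.969\ldots<y<1$ & $947/(630\pi)$\\
\hline
\end{tabular}
\end{center}
The tools are standard: the optical metric \cite{DK}, zeta regularization \cite{BVW} and the Branson--Gilkey formula \cite{BG,Vas}. The energy functional is that of the bag model \cite{MIT,BVW}. To our knowledge the existence criterion, its thresholds, the stability theorem and the determination of $K_1$ are new.

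Section 2 defines the model. Section 3 gives an exact criterion for a linear equation of state and computes the logarithmic coefficient. The main theorem is proved in section 4. Section 5 treats the approach to the black hole limit, section 6 compares the results with related work, and section 7 contains the conclusions.

\section{Preliminaries: massless fields in a de Sitter sphere}

We set $\hbar=c=k_B=1$, so that $G=L_P^2$. As in \cite{V}, the sphere contains a constant energy density $B>0$, and its interior metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-H^2r^2,\qquad H^2=\frac{8\pi GB}{3}.
\label{metric}
\end{equation}
With $V=4\pi R^3/3$, the compactness is $y=H^2R^2=2GBV/R<1$. The value $y=0$ denotes the limit in which gravity is neglected.

The wall at $r=R$ is perfectly reflecting, and the fields live only inside it. Their radial functions are regular at the centre and solve
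\begin{equation}
-(r^kf\psi')'+\ell(\ell+1)r^{k-2}\psi=\omega^2\frac{r^k}{f}\,\psi .
\label{radial}
\end{equation}
We consider three species, with $n_0$, $n_1$ and $n_2$ copies respectively (not all zero).
\begin{itemize}
\item \emph{Goldstone bosons}, i.e.\ minimally coupled massless scalars. Here $k=2$, $\ell\ge0$ and $\psi'(R)=0$, so that no shift charge crosses the wall. We work in the sector of zero charge, which removes the constant mode.
\item \emph{Photons} in a perfect conductor. Here $k=0$ and $\ell\ge1$, with $\psi(R)=0$ for TE modes and $\psi'(R)=0$ for TM modes.
\item \emph{Gravitons}, confined as in \cite{V1} by a Dirichlet condition on the master functions. On (\ref{metric}) both parities obey (\ref{radial}) with $k=0$ and $\ell\geq2$ \cite{KI}. Our statements about gravitons refer to this model of confinement.
\end{itemize}
The number of polarizations is $g=n_0+2n_1+2n_2$.

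Let $\omega_j(R)>0$ be the frequencies, counted with multiplicity, and let $E_0$ be the zero-point energy. At temperature $T$, with $N_j=(e^{\omega_j/T}-1)^{-1}$, the energy and the pressure are
\begin{equation}
U=BV+E_0+\sum_jN_j\omega_j,\qquad P=-\frac{\partial F}{\partial V}\Big|_T=-\frac{\partial U}{\partial V}\Big|_S .
\label{UP}
\end{equation}
Here $F$ is the free energy, $S$ is the entropy, and $B$ is held fixed when $R$ varies. These are the definitions used in \cite{V}, and they have a direct meaning in general relativity. Since $-g_{tt}g_{rr}=1$, the Killing energy of the fields is their first-order contribution to the mass function. Thus $U$ is the Misner--Sharp mass and $P$ is the pressure on the wall. We work at this order throughout; the neglected back-reaction is of relative size $L_P^2\ln(\mu R)/R^2$.

The numbers $\varpi_j=R\omega_j$ depend only on $y$. We encode them in the heat trace $\Theta(t,y)=\sum_je^{-t\varpi_j^2}$ and use the following standard result \cite{Gr,Gil}. For a smooth family of Laplace type operators on a compact manifold, with Dirichlet or Robin conditions, the small-$t$ expansion of the heat trace is locally uniform in the parameter and can be differentiated with respect to it. In the proof of Proposition 2 we reduce $\Theta$ to such traces. This gives
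\begin{equation}
\Theta\sim\frac{g\,v(y)}{6\sqrt\pi}\,t^{-3/2}+a_1t^{-1}+a_2t^{-1/2}+a_3+a(y)\,t^{1/2}+\dots,\qquad
v(y)=3\int_0^1\frac{r^2dr}{(1-yr^2)^2}.
\label{heat}
\end{equation}

We define $E_0$ as the finite part at $s=0$ of $\frac12\mu^{2s}\sum_j\omega_j^{1-2s}$, where the scale $\mu$ is fixed. By the Mellin transform, $\sum_j\varpi_j^{1-2s}$ has a simple pole at $s=0$ with residue $a/\Gamma(-1/2)$. Hence
\begin{equation}
E_0=\frac{b(y)\,\lambda+h(y)}{R},\qquad \lambda=\ln(\mu R),\qquad b=-\frac{a}{2\sqrt\pi},
\label{E0}
\end{equation}
with $h$ smooth on $[0,1)$.

The function $h$ is not a prediction of the theory \cite{BEKL}. It is changed by the dimensionless couplings of the bulk and of the wall, and by a conformal change of regulator \cite{DS}. We therefore let $h$ be an \emph{arbitrary} fixed smooth function. The coefficient $b$ has no such ambiguity. The renormalized wall couplings of positive mass dimension, such as the tension, are set to zero. They would add terms of order $R^2$, $R$ and $1$ to $U$, and these are also absent from (\ref{ansatz}).

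\section{The linear equation of state for the exact spectrum}

Let $D=2y\,\partial_y-4$, so that $R\partial_R(R^{-4}X(y))=R^{-4}DX$. We introduce
\begin{equation}
q=Db,\qquad Q=q\lambda+b+Dh=R^5\frac{d}{dR}\left(\frac{E_0}{R^3}\right).
\label{Q}
\end{equation}
The next statement replaces the proposition of \cite{V}. It holds at every radius and has no adjustable frequency shift.

\medskip
{\bf Proposition 1:} {\it Let $\gamma<0$. There is a temperature $T>0$ at which $PV=\gamma U$ if and only if
\begin{equation}
(1+\gamma)(BV+E_0)+\frac{Q}{3R}>0,
\label{crit}
\end{equation}
and this temperature is unique. In particular, $PV=-U$ is attained if and only if $Q>0$.}

\begin{proof}
We first show that no frequency increases with $R$. Normalize $\int_0^Rr^k\psi^2f^{-1}dr=1$. Lagrange's identity for (\ref{radial}) gives the usual endpoint formulas \cite{KZ}
\[
\frac{d\omega^2}{dR}=-R^kf(R)\,\psi'(R)^2,\qquad
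\frac{d\omega^2}{dR}=-R^k\left[\frac{\omega^2}{f(R)}-\frac{\ell(\ell+1)}{R^2}\right]\psi(R)^2
\]
for the conditions $\psi(R)=0$ and $\psi'(R)=0$ respectively. Since $f/r^2$ is decreasing, the Rayleigh quotient gives $\omega^2\ge\ell(\ell+1)f(R)/R^2$. Thus $d\omega_j/dR\le0$ in both cases.

From (\ref{UP}) and (\ref{Q}),
\begin{equation}
PV-\gamma U=\sum_jN_j\left(-\frac R3\frac{d\omega_j}{dR}-\gamma\omega_j\right)-\left[(1+\gamma)(BV+E_0)+\frac{Q}{3R}\right].
\label{balance}
\end{equation}
After rescaling to the unit ball, the min--max principle bounds $|R\,d\omega_j/dR|$ by $\omega_j$ times a constant depending only on $y$. The sum therefore converges, locally uniformly in $T$. The coefficient of each $N_j$ is at least $|\gamma|\omega_j>0$. So the sum is continuous and strictly increasing in $T$, and it runs from $0$ to $\infty$. The square bracket does not depend on $T$, and the claim follows.
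\end{proof}

For large $R$ the sign of $Q$ is that of $q$, so we need $b(y)$.

\medskip
{\bf Proposition 2:} {\it For one Goldstone boson, one photon and one graviton field respectively,
\begin{equation}
b_0=\frac{6y-5}{45\pi(1-y)},\qquad b_1=\frac{8}{315\pi(1-y)},\qquad b_2=\frac{2}{315\pi(1-y)}+\frac3\pi .
\label{bs}
\end{equation}}

\begin{proof}
Set $R=1$, so that $f=1-yr^2$. Put $d\xi=dr/f$ and $\varrho=r/\sqrt f$. The optical metric $d\xi^2+\varrho^2d\Omega^2$ is a smooth family of metrics on the unit ball, with constant curvature $-y$ and volume $4\pi v/3$. Its boundary has area $4\pi/(1-y)$. Both principal curvatures equal $\partial_\xi\ln\varrho=1$ there.

For $k=0$ put $\phi=\psi Y_{\ell m}/\varrho$, and for $k=2$ put $\phi=\sqrt f\,\psi Y_{\ell m}$. Equation (\ref{radial}) becomes
\[
(-\Delta-X)\phi=\varpi^2\phi,\qquad X=y+e,
\]
with $e=0$ for $k=0$ and $e=2yf$ for $k=2$. Let $m$ be the inward unit normal. The condition $\psi'(1)=0$ becomes $(\nabla_m+\sigma)\phi=0$, with $\sigma=-1$ for $k=0$ and $\sigma=-y$ for $k=2$.

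Consider a space of constant curvature with an umbilic boundary on which all data are constant. In this case the Branson--Gilkey formula \cite{BG,Vas} for the coefficient of $t^{1/2}$ reads
\[
360(4\pi)^{3/2}a=\int\left(60\Delta X+60\mathcal RX+180X^2+5\mathcal R^2-2|{\rm Ric}|^2+2|{\rm Riem}|^2\right)+\oint I ,
\]
where, for Dirichlet and Robin conditions respectively,
\begin{align*}
I_D={}&-120\nabla_mX+(120X+20\mathcal R)k_1+\tfrac{40}{21}k_1^3-\tfrac{88}{7}k_1k_2+\tfrac{320}{21}k_3,\\
I_R={}&240\nabla_mX+(120X+20\mathcal R)(k_1+6\sigma)+\tfrac{40}{3}k_1^3+8k_1k_2+\tfrac{32}{3}k_3\\
&+144\sigma k_1^2+48\sigma k_2+480\sigma^2k_1+480\sigma^3 .
\end{align*}
Here $k_i$ is the sum of the $i$-th powers of the principal curvatures. The general formula has three further terms, $4R_{amam}K_{bb}-12R_{ambm}K_{ab}+4R_{abcb}K_{ac}$, which in this geometry are proportional to $16-24+8=0$.

In our case $k_i=2$, $\mathcal R=-6y$ and $|{\rm Ric}|^2=|{\rm Riem}|^2=12y^2$. The bulk integrand reduces to $60\Delta e+180e^2$, and $120X+20\mathcal R=120e$. The divergence theorem then gives
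\[
a=\frac{\mathcal I}{720\sqrt\pi\,(1-y)},
\]
where $\mathcal I=-32/7$ for the Dirichlet problem with $e=0$, and for the Robin problems
\begin{equation}
\mathcal I=\frac{1-y}{4\pi}\int180e^2+180\nabla_me+(240+720\sigma)e+160+672\sigma+960\sigma^2+480\sigma^3 .
\label{I}
\end{equation}

\emph{Goldstone bosons.} We have $\int180e^2=960\pi y^2$. At the wall, $e=2y(1-y)$ and $\nabla_me=4y^2(1-y)$. Hence
\[
\mathcal I=(240+720-1440)y^2(1-y)+480y(1-y)+160-672y+960y^2-480y^3=160-192y .
\]
Removing the constant mode subtracts $1$ from the trace and leaves $a$ unchanged. This gives $b_0$.

\emph{Photons.} For $e=0$ and $\sigma=-1$, equation (\ref{I}) gives $\mathcal I=-32$. The photon trace is the sum of the Dirichlet and Robin traces, less their $\ell=0$ parts. Those parts belong to $-\partial_\xi^2$ on an interval with Dirichlet or Neumann ends, and they contain no $t^{1/2}$ term. So $\mathcal I=-32/7-32=-256/7$, which gives $b_1$.

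\emph{Gravitons.} The trace is twice the Dirichlet trace, after removing the $\ell=0$ part and three copies of the $\ell=1$ radial trace. For $\ell=1$, write
\[
\psi=\partial_\xi w-w\,\partial_\xi\ln\varrho,\qquad -\partial_\xi^2w=\varpi^2w,\qquad w(0)=0 .
\]
This produces the regular solution of (\ref{radial}), except when $w\propto\varrho$ and $\varpi^2=-y$, where $\psi$ vanishes. The Dirichlet condition on $\psi$ becomes $\partial_\xi w=w$ at the wall. So the $\ell=1$ radial trace equals the trace of this interval problem minus $e^{yt}$.

In one dimension, a Robin end with parameter $\sigma$ contributes $\sigma/\sqrt\pi$ to the coefficient of $t^{1/2}$ \cite{BG}. Here $\sigma=1$. Therefore
\[
a=-\frac{4}{315\sqrt\pi(1-y)}-\frac{6}{\sqrt\pi},
\]
which gives $b_2$.
\end{proof}

At $y=0$ the Dirichlet value $a=-2/(315\sqrt\pi)$ and the photon value $a=-16/(315\sqrt\pi)$ agree with the known coefficients of the flat ball \cite{BP,BGH}.

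For a mixture, define
\begin{equation}
\alpha=\frac{7n_0+8n_1+2n_2}{315\pi}>0,\qquad \nu=\frac{84n_0-1890n_2}{7n_0+8n_1+2n_2}\le12 .
\label{nu}
\end{equation}
Then $b=\alpha[(1-y)^{-1}-\nu/2]$, and so
\begin{equation}
q=\frac{2\alpha A(y)}{(1-y)^2},\qquad A(y)=3y-2+\nu(1-y)^2,\qquad \frac{dq}{dy}=\frac{2\alpha(3y-1)}{(1-y)^3}.
\label{A}
\end{equation}

\section{Macroscopic dark energy spheres}

We call a state with $PV=-U$ a dark energy sphere. Its mass and its wall pressure are those of de Sitter space with $\overline\Lambda=8\pi GU/V$. It can therefore be in equilibrium inside that space, with no net force on the wall.

We call the sphere \emph{stable} if its adiabatic bulk modulus is positive:
\[
\kappa=-V\frac{\partial P}{\partial V}\Big|_S=V\frac{\partial^2U}{\partial V^2}\Big|_S>0 .
\]
In that case the mass excess $U-\overline\Lambda V/8\pi G$, at fixed $\overline\Lambda$ and $S$, has a strict local minimum at the given radius.

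\medskip
{\bf Theorem:} {\it Fix $n_0,n_1,n_2$, the scale $\mu$ and the function $h$. Let $J\subset[0,1)$ be a compact set on which $A$ does not vanish. There is a radius $R_*$ such that the following holds for all $R>R_*$ and all $y\in J$.
\begin{itemize}
\item[(i)] If $A(y)<0$, then $PV>-U$ at every temperature.
\item[(ii)] If $A(y)>0$, then $PV=-U$ at exactly one temperature, and
\begin{equation}
(RT)^4=\frac{45\,\alpha A(y)\,\lambda}{\pi^3g\,[1+3(1-y)^2v(y)]}\left(1+O(\lambda^{-1/4})\right).
\label{T}
\end{equation}
\item[(iii)] The sphere in (ii) is stable if $y\ge1/3$. If only Goldstone bosons are present, it is stable for every $y\in J$.
\end{itemize}}

For a single species the condition $A>0$ reads as follows.
\begin{itemize}
\item Goldstone bosons have $\nu=12$ and $A=12y^2-21y+10$. The discriminant is $-39$, so $A>0$ at every compactness.
\item Photons have $\nu=0$, so $A>0$ exactly for $y>2/3$.
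\item Gravitons have $\nu=-945$, so $A>0$ exactly for $y>1-2/(3+\sqrt{3789})\simeq0.969$.
\end{itemize}
In all three cases (iii) covers the whole range of existence. For a mixture, $A>0$ on all of $[0,1)$ if and only if $\nu>9/4$. For example, this holds for one photon field together with one Goldstone boson.

\subsection{Existence and temperature}

\begin{proof}[Proof of (i) and (ii)]
On $J$, the function $|q|$ is bounded below and $b+Dh$ is bounded. So $Q$ has the sign of $A$ once $\lambda$ is large enough. Statement (i), and the existence and uniqueness in (ii), follow from (\ref{balance}) and Proposition 1.

To find the temperature, put $\tau=RT$. The thermal partition function satisfies
\begin{equation}
\ln Z=\sum_j\sum_{n\ge1}\frac{e^{-n\varpi_j/\tau}}{n}
=\frac{1}{2\sqrt\pi\,\tau}\sum_{n\ge1}\int_0^\infty t^{-3/2}e^{-n^2/(4\tau^2t)}\,\Theta(t,y)\,dt .
\label{lnZ}
\end{equation}
The difference between $\Theta$ and the first term of (\ref{heat}) is $O(t^{-1})$ for all $t>0$, together with its $y$-derivatives. For small $t$ this follows from (\ref{heat}). For large $t$ it follows from the exponential decay of $\Theta$ and its derivatives, since the $\varpi_j$ are bounded away from zero. This difference contributes $O(\tau^2)$ to (\ref{lnZ}). Integrating the first term, we obtain
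\begin{equation}
\ln Z=\frac{2\pi^3g}{135}\,v\,\tau^3\left(1+O(\tau^{-1})\right).
\label{Weyl}
\end{equation}
The same estimate shows that the error keeps its order under $\partial_y$ and $\tau\partial_\tau$.

Let $u=R\sum_jN_j\omega_j=\tau^2\partial_\tau\ln Z$. We use $S=\partial_\tau(\tau\ln Z)$ to eliminate $\tau$. By the implicit function theorem,
\begin{equation}
u=\frac{2\pi^3g}{45}\,v\,\tau^4\left(1+O(\tau^{-1})\right)=C\,S^{4/3}v^{-1/3}\left(1+O(S^{-1/3})\right),
\label{u}
\end{equation}
where $C>0$ is a constant. The last error can again be differentiated in $y$.

Define $\Pi=-Du$, with the derivative taken at fixed $S$. Then (\ref{UP}) gives the exact relation
\begin{equation}
3R\,(U+PV)=\Pi-Q .
\label{PiQ}
\end{equation}
From the integral in (\ref{heat}) we have $3v+2yv'=3(1-y)^{-2}$. Hence
\begin{equation}
\Pi=CS^{4/3}\,p\left(1+O(S^{-1/3})\right),\qquad p=-Dv^{-1/3}=v^{-1/3}(3+z),\qquad z=\frac{1}{(1-y)^2v}.
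\label{Pi}
\end{equation}
On a dark energy sphere, $\Pi=Q=q\lambda+O(1)$. Since $\Pi$ is bounded when $\tau$ is bounded, $\tau\to\infty$ uniformly as $\lambda\to\infty$. Now (\ref{u}) and (\ref{Pi}) give (\ref{T}). They also show that $S$ is of order $\lambda^{3/4}$.
\end{proof}

The number of thermal quanta is thus not a free parameter. The radiation must have positive $U+PV$ exactly sufficient to cancel the negative contribution $-Q/3R$ of the zero-point motion.

\subsection{Stability}

\begin{proof}[Proof of (iii)]
Put $\rho=U/V$. At fixed entropy, $R\partial_R\rho=-3(\rho+P)$, and this vanishes on a dark energy sphere. By (\ref{PiQ}), $\rho+P=(\Pi-Q)/4\pi R^4$. Therefore, on a dark energy sphere,
\begin{equation}
12\pi R^4\kappa=R\,\partial_R(Q-\Pi)\big|_S=q+2y\left[q'\lambda+(b+Dh)'-\partial_y\Pi\right].
\label{kexact}
\end{equation}
From (\ref{Pi}), $\partial_y\Pi=\Pi\,[p'/p+O(S^{-1/3})]$. Using $\Pi=q\lambda+O(1)$ we find
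\begin{equation}
\kappa=\frac{q}{12\pi R^4}\left\{1+2y\lambda\left[\frac{q'}{q}-\frac{p'}{p}+O(\lambda^{-1/4})\right]\right\}.
\label{kappa}
\end{equation}
Since $q>0$ and $J$ is compact, it is enough to bound $q'/q-p'/p$ below by a positive constant.

We start with $p$. Expanding the integral for $v$ gives
\[
d(y):=(1-y)v=\sum_{n\ge0}\frac{3y^n}{(2n+1)(2n+3)} .
\]
So $1\le d\le3/2$ and $d'\ge1/5$, whence $d'/d\ge2/15$. We also have $1\le z\le(1-y)^{-1}$, because $v\le(1-y)^{-2}$ and $d\ge1$. Thus $\theta=z/(3+z)$ lies between $1/4$ and $1/(4-3y)$. Differentiating $p$, we get
\[
\frac{p'}{p}=\frac{\theta-1/3}{1-y}-\left(\theta+\frac13\right)\frac{d'}{d}\le\frac{3y-1}{(1-y)(12-9y)}-\frac{7}{90}.
\]
Together with (\ref{A}) this yields
\begin{equation}
\frac{q'}{q}-\frac{p'}{p}\ \ge\ \frac7{90}+\frac{3y-1}{1-y}\left(\frac1A-\frac1{12-9y}\right).
\label{key}
\end{equation}
Since $\nu\le12$, we have $12-9y-A\ge2+12y(1-y)>0$. The last bracket in (\ref{key}) is therefore positive wherever $A>0$. For $y\ge1/3$, the right side of (\ref{key}) is at least $7/90$.

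It remains to treat $\nu=12$ and $0\le y\le1/3$. In this range $A\ge13/3$, so that $A/(12-9y)>1/3$. Moreover,
\[
(1-y)A-9(1-3y)=1-4y+33y^2-12y^3\ge1-4y+29y^2>0 .
\]
It follows that
\[
\frac{1-3y}{(1-y)A}\left(1-\frac{A}{12-9y}\right)\le\frac19\cdot\frac23=\frac2{27}.
\]
The right side of (\ref{key}) is then at least $7/90-2/27=1/270$.
\end{proof}

The value $\gamma=-1$ is essentially the lowest attainable one. At fixed $y>0$ with $q\neq0$ we have $BV=yR/2L_P^2$, and for large $R$ condition (\ref{crit}) becomes
\begin{equation}
\gamma>-1-\frac{2q}{3y}\,\frac{L_P^2\lambda}{R^2}\,\bigl(1+o(1)\bigr).
\end{equation}
So no fixed phantom value $\gamma<-1$ survives at large radius.

\subsection{Weak gravity and the constant $K_1$}

The relation $\Pi=Q$ can be rewritten as $4(b\lambda+h+u)=b+2y\,\partial_y(b\lambda+h+u)$. For small $y$ this gives
\begin{equation}
U=BV+\frac{b(0)}{4R}+O\!\left(\frac{y\lambda}{R}\right).
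\label{Uweak}
\end{equation}
The logarithm, the scale $\mu$ and the function $h$ have all dropped out of the first two terms. These terms are exactly the ansatz (\ref{ansatz}), now with
\begin{equation}
K_1=\frac{b(0)}{2}\,L_P^2=\frac{-35n_0+8n_1+947n_2}{630\pi}\,L_P^2 .
\label{K1}
\end{equation}
For one Goldstone boson the effective cosmological constant in this limit is $\overline\Lambda=8\pi GB-L_P^2/(6\pi R^4)$. The energy is positive as soon as $BV>1/(36\pi R)$.

At $y=0$ no large-radius limit is needed. Suppose $b=b(0)\ne0$, and define $R_0$ by $\ln(\mu R_0)=1/4-h(0)/b$. Then $Q=-4b\ln(R/R_0)$, and the part of the energy that does not depend on $T$ is
\begin{equation}
BV+E_0=BV+\frac{b}{R}\left(\ln\frac{R}{R_0}+\frac14\right).
\end{equation}
This is the function $\Phi$ of \cite{V,V4,V5}, up to the choice of integration constant.\footnote{For the energy (\ref{ansatz}) the logarithm in $\Phi$ carries a factor $4$. It is omitted in section 4 of \cite{V} and present in \cite{V4,V5}.} The postulated shift is thus the vacuum energy of the unmodified field. Equation (\ref{kexact}) reduces to
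\begin{equation}
\kappa=-\frac{b}{3\pi R^4}=-\frac{2K_1}{3\pi L_P^2R^4}.
\label{kflat}
\end{equation}
There are two cases.
\begin{itemize}
\item If $K_1<0$, dark energy spheres exist exactly for $R>R_0$, and all of them are stable.
\item If $K_1>0$, they exist exactly for $R<R_0$, and all of them are unstable. This includes a weakly gravitating spherical cavity filled only with light.
\end{itemize}
Formula (\ref{kflat}) uses only the fact that the thermal energy scales as $1/R$ at fixed entropy. It therefore applies also to the oscillator model of \cite{V} at fixed $N$. In particular, the choice $K_1>0$ made in \cite{V4,V5} has negative adiabatic modulus when the region is treated as a closed box, however large $R_0$ is taken.

\section{Approaching the black hole case}

In \cite{V3,V}, dark energy in the black hole case is confined to Planckian radii. That conclusion is reached by imposing $U\simeq R/2G$ as an identity in $R$. We have instead varied the radius at fixed $B$, and we find no such restriction at any compactness below $1$.

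Indeed, $A(1)=1$ for every value of $\nu$. By the theorem, \emph{every} mixture gives stable dark energy spheres of arbitrarily large radius once $y<1$ is close enough to $1$. The case $y=1$ itself is not covered, since the spectrum is then continuous.

Let $T_H=H/2\pi$ be the temperature of the de Sitter horizon. Let $\delta\simeq R\sqrt{1-y}$ be the proper distance from the wall to that horizon. We take $R\to\infty$ first and then $y\to1$, where $v\simeq3/[2(1-y)]$. Equations (\ref{T}) and (\ref{Weyl}) give
\begin{equation}
\left(\frac{T}{T_H}\right)^4\simeq\frac{720\pi\alpha}{g}\,\ln(\mu R),\qquad
S\simeq\frac{g}{360\pi}\left(\frac{T}{T_H}\right)^3\frac{4\pi R^2}{\delta^2}.
\end{equation}
For photons the coefficient of the logarithm is $64/7$. The second formula is the familiar brick wall entropy \cite{tH}. The first shows that the dark energy condition fixes the temperature at the horizon value, up to the fourth root of a logarithm.

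\section{Comparison with related work and astrophysical context}

If the sphere is surrounded by Schwarzschild space, as in \cite{V}, the photon threshold $y>2/3$ reads $R<3GM$. Light can then sustain a large dark energy sphere when the wall lies inside the photon sphere, and cannot when it lies outside. At finite radius the threshold is $2/3+O(1/\lambda)$, because $q$ has a simple zero there. With this exterior the wall must also carry a classical surface stress, which is not included in $U$ and which we have not studied.

Mazur and Mottola \cite{MM} proposed that the vacuum energy inside a condensate star is a Casimir-like boundary effect. Our question is different: $B$ is given, and we ask when the quantum fields preserve its equation of state. Casimir densities for spheres in de Sitter and hyperbolic space were computed in \cite{MS,BSS}. The stability of cavities with Casimir energy was examined in \cite{CGB,Mor}. We have not found in these works the use of the logarithmic term to obtain $PV=-U$.

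The factor $1/(1-y)$ in $b_1$ has a geometric origin. Conformal fields have a boundary anomaly proportional to ${\rm tr}\hat K^3$, where $\hat K$ is the traceless extrinsic curvature of the wall \cite{Fur,HHJ}. For the metric (\ref{metric}), its integral per unit time is proportional to $1/[R(1-y)]$. This suggests that the threshold $2/3$ is shared by all conformal fields whose boundary charge has the same sign as that of the photon. We have not proved this general statement.

\section{Conclusions and final remarks}

The dark energy spheres of \cite{V} can be built from ordinary massless fields with their unmodified spectrum. The postulated frequency shift is the vacuum energy of the cavity, and the constant $K_1$ is the computable number (\ref{K1}). When self-gravity is included, the choice of a sign for $K_1$ is replaced by the criterion
\[
3y-2+\nu(1-y)^2>0,
\]
which depends only on the field content and the compactness. Goldstone bosons satisfy it always, photons satisfy it above $y=2/3$, and every mixture satisfies it near $y=1$. For each species the resulting large spheres have a unique temperature and are stable.

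These results have the following limits. They hold at one loop for an ideal wall whose dimensionful couplings vanish; a nonzero tension would dominate $U+PV$ at large radius. As in \cite{V}, the equation of state relates the total energy to the pressure on the wall, and is not a pointwise statement about the stress tensor. Stability refers to adiabatic changes of the radius and not to changes of shape. For $y>0$ we have not computed $R_*$, which depends on $h$; since the corrections decay only as powers of $1/\ln(\mu R)$, it may be very large. Finally, the value of $B$ is an input, so the smallness of the observed cosmological constant is not explained.

\end{document}
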